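\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\chat}{\widehat{\mathrm{CH}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\spec}{\mathrm{Spec}}

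\begin{document}
\title{Arithmetic Intersection Theory on Non-Proper Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arithmetic Chow groups are defined, by cycles and Green forms, for every regular algebraic stack of finite type over $\Z$ with finite diagonal. With rational coefficients they are shown to be the inverse limit of the arithmetic Chow groups of the proper covers of the stack by regular schemes. This was known for proper Deligne-Mumford stacks. We also show that the inverse limit of the logarithmic Dolbeault complexes of these covers computes the cohomology of the stack with its Hodge filtration, which answers a question of Gillet.
\end{abstract}
\maketitle

\section*{Introduction}

Many of the moduli stacks which occur in arithmetic geometry are not proper, and some have non-reduced stabilizers at finitely many primes. One would like to do arithmetic intersection theory on them nonetheless.

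For a regular quasi-projective scheme $V$ over $\Z$, Burgos \cite{B1,B2} has constructed a theory with the following properties.
\begin{enumerate}
\item There is a complex $E_{\log}(V_\C)$ of smooth forms with logarithmic singularities at infinity, which computes $H^*(V(\C),\C)$ with its real structure and Hodge filtration.
\item The group $\chat^p(V)$ is generated by cycles of codimension $p$ equipped with Green forms, whose curvatures lie in $E_{\log}(V_\C)$. For projective $V$ it is the group of Gillet and Soul\'e \cite{GS}.
\item $V\mapsto\chat^*(V)_\Q$ is a contravariant functor to graded rings.
\end{enumerate}

Call a proper surjective morphism from such a scheme to a stack $\X$ a \emph{regular cover}. The main theorem of Gillet's paper \cite{Gi} says that if $\X$ is a regular Deligne-Mumford stack, flat and \emph{proper} over a ring of integers, then its rational arithmetic Chow groups, defined by cycles and Green currents, are the inverse limit of those of its regular covers. This is what gives them a product. For non-proper stacks a theory of logarithmic forms was lacking, and in section 4 of \emph{op.\ cit.} the limit is taken as a definition. That paper ends by asking whether the limit of the complexes $E_{\log}(V_\C)$ computes the cohomology of $\X(\C)$, and more generally for a good complex computing its real Deligne cohomology. (The limit is called direct there. We read it as the inverse limit, which is where the curvatures of compatible families lie.)

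The difficulty is that $E_{\log}$ does not satisfy \'etale descent. The function $|z|$ on $\mathbb G_m$ is not logarithmic at $0$, but it becomes smooth there when $z=w^2$. We therefore use two complexes $L(\X)\subset P(\X)$. A form belongs to $P(\X)$ if, on an \'etale cover, it becomes logarithmic after extracting roots of the local equations of the boundary. Near a point at infinity $\X(\C)$ is the quotient of a manifold by a finite group. A form belongs to $L(\X)$ if it is logarithmic on these manifolds, and if its expansion at each boundary point is invariant under the stabilizer acting \emph{separately} on the holomorphic and the antiholomorphic variables.

\begin{thmA}
Let $\X$ be a regular algebraic stack of finite type over $\Z$ with finite diagonal. Then $L(\X)=\varprojlim_V E_{\log}(V_\C)$, the limit being over the regular covers of $\X$, and
$$H^q(L^{p,*}(\X),\db)\simeq H^q(P^{p,*}(\X),\db)\simeq \mathrm{Gr}_F^pH^{p+q}(\X(\C),\C).$$
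The Deligne complexes of $L(\X)$ and of $P(\X)$ both compute the real Deligne-Beilinson cohomology of $\X$.
\end{thmA}

We can then define groups $\chat^*(\X)\subset\chat^*(\X,P)$ by cycles and Green forms, with curvature in $L(\X)$ and $P(\X)$ respectively. For quasi-projective schemes the first is the group of Burgos.

\begin{thmB}
For every such $\X$, pull-back gives a canonical isomorphism
$$\chat^*(\X)_\Q\longrightarrow\varprojlim_{V\to\X}\chat^*(V)_\Q ,$$
and the same is true for the groups $\chat^*(-,P)_\Q$.
\end{thmB}

\begin{maincor}
$\chat^*(\X,P)_\Q$ is a commutative graded ring, contravariant for all morphisms of such stacks. It contains $\chat^*(\X)_\Q$ as a subring, and this subring maps onto $\CH^*(\X)_\Q$.
\end{maincor}

Thus properness, flatness and the Deligne-Mumford condition can all be removed from the theorem of \cite{Gi}. (Under the hypotheses of that theorem the two limits are the same, so our groups agree rationally with those defined by currents.) Among stacks with separated diagonal and affine stabilizers this is the largest possible range, since the existence of a regular cover forces the diagonal to be proper, and hence finite. We do not treat stabilizers which contain abelian varieties. We shall see that Theorem B fails with integer coefficients, and that the smaller groups $\chat^*(\X)_\Q$ are not contravariant for open immersions.

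The analytic part of the proof is a Poincar\'e lemma for forms whose expansions have the invariance described above. The algebraic part follows Kimura \cite{Ki} and Gillet in splitting the complex of motives of a cover. It also uses the description of arithmetic Chow groups by the fibre of a regulator, which for schemes goes back to Goncharov \cite{Go} and to Holmstrom and Scholbach \cite{HS,Sch}.

In section \ref{covers} we construct regular covers with control of the ramification. Theorem A is proved in section \ref{forms}. Section \ref{motives} contains what we need about motives, and Theorem B and its corollary are proved in section \ref{chow}.

Throughout, a \emph{stack} is an algebraic stack of finite type over $\Z$ with finite diagonal. This includes stacks over $\cO_K[1/N]$. As is necessary if one is to form hypercovers, a regular cover need not be connected, and it may have components of positive characteristic, on which $\chat^*=\CH^*$. A \emph{variety} is a smooth quasi-projective scheme over $\C$.

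\section{Regular covers of stacks}\label{covers}

Every stack has a coarse space \cite{KM}, and admits a finite surjective morphism from a scheme \cite[2.7]{EHKV}. By Chow's lemma and de Jong's theorem \cite{dJ} it therefore has a regular cover. However, a form which becomes smooth on a ramified cover need not be smooth. Even for proper stacks, therefore, we need regular covers which are unramified at prescribed points.

Let $O$ be an integral quasi-projective scheme with projective closure $\overline O$, and let $O\to\X$ be a morphism. By Zariski's main theorem \cite[16.5]{LMB}, $O$ is open in an integral stack $\W$ which is finite over $\overline O\times\X$, and so proper over $\X$. We call $\W$ a \emph{completion of $O$ over $\X$}. It need not be a scheme. We remedy this by a variant of the slicing argument of Kresch and Vistoli \cite{KV}.

\begin{lemma}\label{slice}
Let $\W$ be an integral stack, $O\subset\W$ an open substack which is an affine scheme, and $w$ a smooth closed point of $O_\Q$. There is a proper morphism $W\to\W$, with $W$ an integral quasi-projective scheme, which is \'etale at some point over $w$.
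\end{lemma}

\begin{proof}
We are free to modify $\W$ outside $O$. By Chow's lemma \cite[5.7.14]{RG} we may assume that its coarse space is quasi-projective. This property passes to stacks projective over $\W$, since a power of any line bundle descends to the coarse space.

Let $Y\to\W$ be finite and surjective with $Y$ an integral scheme, and let $\mathcal F$ be the direct image of $\cO_Y$. Choose a surjection $\cO_O^N\to\mathcal F|_O$. It extends to a surjection $\mathcal G\to\mathcal F$ of coherent sheaves: the inclusion $j$ of $O$ is affine, so we can take a large coherent subsheaf of $j_*\cO^N\times_{j_*j^*\mathcal F}\mathcal F$. Replace $\W$ by the closure of $O$ in the Grassmannian of rank $N$ quotients of $\mathcal G$, and $Y$, $\mathcal F$, $\mathcal G$ by their strict transforms. Then $\mathcal G$ is locally free, and $Y$ is a closed substack of the $\mathbb P^N$-bundle $\mathfrak P=\mathbb P(\mathcal G\oplus\cO)$. In particular every fibre of $\mathfrak P$ contains a point with trivial stabilizer.

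Let $\mathfrak Q$ be the $m$-th fibre power of $\mathfrak P$ over $\W$, where $m>\dim\W$, and let $Q$ be its coarse space. The points with non-trivial stabilizer form a closed subset $\Sigma$, outside which $\mathfrak Q=Q$, and
$$\dim\Sigma\le\dim\W+m(N-1)<r:=mN.$$
Embed $Y$ diagonally in $\mathfrak Q$, and choose $y\in Y$ over $w$. The closure of $y$ does not meet $\Sigma$. Let $t_1,\dots,t_r$ be regular parameters of the fibre $\mathfrak Q_w$ at $y$. Choose successively sections $\sigma_i$ of ample line bundles on $Q$, such that $\sigma_i$ agrees with a unit multiple of $t_i$ to first order at $y$, and does not vanish at any generic point of $\Sigma\cap\{\sigma_1=\dots=\sigma_{i-1}=0\}$. This is possible by the Chinese remainder theorem, applied on the affine complement of an ample divisor which avoids these finitely many points.

The common zero locus of the $\sigma_i$ in $\mathfrak Q$ misses $\Sigma$, so it is a quasi-projective scheme. It is \'etale over $\W$ at $y$. Let $W$ be its irreducible component through $y$.
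\end{proof}

The next proof is de Jong's induction, in the form which uses stable maps (see \cite[section 2]{AO}), with one point kept in view. Over a field, the \'etale locus of alterations has been studied by Bhatt and Snowden \cite{BS}.

\begin{lemma}\label{alter}
Let $W$ be an integral scheme, projective and flat over $\Z$. Let $Z\subset W$ be closed, and let $w\notin Z$ be a smooth closed point of $W_\Q$. There are a regular integral projective scheme $V$, a morphism $\phi:V\to W$, a strict normal crossings divisor $D\supset\phi^{-1}(Z)$, and a point $v\notin D$ over $w$ at which $\phi$ is \'etale.
\end{lemma}

\begin{proof}
We use induction on $d=\dim W_\Q$. After extending scalars, choosing a component and normalizing, we may assume that $W$ is a normal $\cO_F$-scheme, for a number field $F$, and that $w$ is $F$-rational. The case $d=0$ is then clear.

Let $d>0$. By Bertini's theorem, a general linear section of $W_F$ of codimension $d-1$ through $w$ is a smooth geometrically connected curve, which lies in the smooth locus and is transverse to $Z_{\mathrm{red}}$. Project from a general hyperplane of this linear space. Over a neighbourhood of the image $b$ of $w$ in $\mathbb P^{d-1}_F$ we get a smooth projective family of curves with a map to $W$. This map is a local isomorphism at the point $w$ of the fibre over $b$, and the reduced preimage of $Z$ is finite \'etale over the base. On an \'etale neighbourhood of $b$ that preimage is a disjoint union of sections.

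Mark these sections, and spread out. We obtain a morphism from an integral affine scheme $O$, smooth over $\Z$, to a stack of pointed stable maps to $W$. This stack is proper over $\Z$ with finite diagonal \cite[2.8]{AO}. Apply Lemma \ref{slice} to a completion of $O$ over it. We get a stable map $C\to W$ over an integral projective base $B$, which on a neighbourhood $B'$ of a point $b'$ over $b$ is an \'etale pull-back of our family. Shrink $B'$ so that, over it, $C$ is smooth and the preimage of $Z$ lies in the marked sections. By induction, applied to $(B,B\setminus B',b')$, we may assume that $B$ is regular and that $B\setminus B'$ is a strict normal crossings divisor.

The local equations of $C$ at the nodes now have the form $xy=t_1^{n_1}\cdots t_l^{n_l}$, where the $t_i$ define this divisor. So $C$ is log regular, with boundary the union of the sections and the preimage of $B\setminus B'$. By \cite{Ni} it has a projective resolution which is an isomorphism outside the boundary, and on which the boundary becomes a strict normal crossings divisor. This is $V$.
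\end{proof}

\begin{prop}\label{lift}
Let $\X$ be a stack, $T$ a variety, and $T^\circ\subset T$ a dense open subset. Let $f:T^\circ\to\X_\C$ be a morphism such that $T^\circ\to T\times\X_\C$ is proper; this is automatic if $T^\circ=T$. Then there are a regular cover $V\to\X$ and an \'etale surjection $T'\to T$ such that the restriction of $f$ to $T'\times_TT^\circ$ factors through $V_\C$.
\end{prop}

\begin{proof}
We may assume $T$ affine and connected. The data then come by base change from an integral affine scheme $O$, smooth over $\Z$, an open subset $O^\circ$, and a morphism $O^\circ\to\X$ with $O^\circ\to O\times\X$ proper. Let $\W$ be a completion of $O^\circ$ over $\X$, and glue $\W$ to $O$ along $O^\circ$. The result $\W^+$ has finite diagonal, because $O^\circ\to O\times\W$ is proper.

Given a closed point $w\in O_\Q$, apply Lemma \ref{slice} to $\W^+$, and then Lemma \ref{alter} to a projective closure of the resulting scheme. We obtain a regular quasi-projective scheme which is proper over $\W^+$, and \'etale over it at a point above $w$. The part of this scheme lying over $\W$ is proper over $\X$. The \'etale loci of finitely many such schemes cover $O_\Q$. Let $V$ be the disjoint union of the corresponding parts and of any regular cover.
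\end{proof}

\section{Logarithmic Dolbeault cohomology of stacks}\label{forms}

A \emph{compactification} of a variety $T$ will be a projective variety $\overline T$ in which $T$ is the complement of a strict normal crossings divisor $D$. Suppose that $D=\{z_1\cdots z_k=0\}$ in local coordinates. A form is \emph{logarithmic} if it lies, locally, in the algebra generated by the smooth forms and
$$\lambda_i=\log|z_i|^2,\qquad dz_i/z_i,\qquad d\bar z_i/\bar z_i\qquad(i\le k).$$
The logarithmic $(p,*)$-forms are a fine resolution of $\Omega^p(\log D)$ \cite{B1}, and $E_{\log}(T)$ consists of the forms which are logarithmic on some compactification.

A \emph{Kummer chart} is a map from a polydisc to $\overline T$ given by $z_i=w_i^e$ for $i\le k$ and $z_i=w_i$ for $i>k$. A form is \emph{quasi-logarithmic} if it becomes logarithmic on some Kummer chart at each point. Let $P(T)$ be the algebra of forms which are quasi-logarithmic on some compactification. A morphism of varieties extends to suitable compactifications, and then lifts locally to Kummer charts. Hence $P$, like $E_{\log}$, is contravariant.

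\begin{defn}
Let $\X$ be a regular stack, so that $\X_\C$ is a smooth separated Deligne-Mumford stack. Then $P(\X)$ is the algebra of smooth forms on $\X(\C)$ whose pull-back to every variety $T$ over $\X_\C$ lies in $P(T)$. Similarly $L(\X)$ is the algebra of smooth forms whose pull-back to every variety $T$ \emph{proper} over $\X_\C$ lies in $E_{\log}(T)$.
\end{defn}

The local descriptions given in the introduction will follow from Propositions \ref{cech} and \ref{chart}.

\subsection{Expansions along the boundary}

Let $y\in D$, and use coordinates centred at $y$. A logarithmic form $\omega$ has an \emph{expansion} $\widehat\omega_y$, obtained by writing it in the logarithmic frame as a polynomial in the $\lambda_i$, and replacing the smooth coefficients by their Taylor series. This is well defined. Indeed, asymptotic expansions in the functions $r^a(\log r)^b$ along each ray are unique, and the $\lambda_i$ are algebraically independent over $\C[z,\bar z]$.

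Now let a finite group $G$ act on a complex manifold $M$, preserving a normal crossings divisor $D$. The action need not be faithful. We suppose it \emph{strict}, meaning that each stabilizer $G_y$ preserves each branch of $D$ through $y$. There are then coordinates at $y$ in which $G_y$ acts linearly and unitarily, and $z_1,\dots,z_k$ are eigenfunctions.

Let $G_y\times G_y$ act on expansions at $y$ as follows. The first factor acts on the $z_i$ and $dz_i$, the second on their conjugates, and both fix the $\lambda_i$. A holomorphic unit $u$ which is an eigenfunction is invariant, so $\log|u|^2=\log u+\log\bar u$ is fixed by both factors. Hence the action is independent of the coordinates, and commutes with pull-back by equivariant maps of pairs.

\begin{defn}
A logarithmic form $\omega$ is \emph{balanced} if it is $G$-invariant, and $\widehat\omega_y$ is invariant under $G_y\times G_y$ for every $y\in D$.
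\end{defn}

Smooth functions of invariant holomorphic functions and their conjugates are balanced. So the balanced forms make up a complex of fine sheaves on $M/G$. Part (2) of the following is a logarithmic version of a special case of Glaeser's theorem on composite functions \cite{Gl}.

\begin{prop}\label{local}\mbox{}
\begin{enumerate}
\item The inclusion of the balanced forms in the invariant logarithmic forms is a quasi-isomorphism of sheaves of $\db$-complexes on $M/G$.
\item On a Kummer chart, with $G=\mu_e^k$, the balanced forms are exactly the pull-backs of logarithmic forms.
\item The inclusion of the logarithmic forms in the quasi-logarithmic forms is a quasi-isomorphism of sheaves of $\db$-complexes.
\end{enumerate}
\end{prop}

\begin{proof}
Part (3) follows from (1) and (2) by taking the union over $e$. For these we work with germs at the origin of $\C^n$, in coordinates as above, with $G=G_0$.

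\emph{Flat forms.} A logarithmic function $f$ whose expansions all vanish is smooth, and flat along $D$. To see this, work in the region where $|z_1|$ is the smallest of $|z_1|,\dots,|z_k|$, and expand the coefficients of $f$ in $z_1,\bar z_1$ to order $N$. The coefficient of each $z_1^a\bar z_1^b\lambda_1^c$ vanishes, as one sees at the smooth points of $D$ on $z_1=0$. So $f=O(|z_1|^N|\lambda_1|^A)$ for every $N$, with $A$ fixed. The same applies to the logarithmic derivatives of $f$, and the claim follows.

\emph{A filtration.} Consider the subspaces $\{z_i=0,\ i\in I\}\cap(\C^n)^K$, where $I$ is a non-empty subset of $\{1,\dots,k\}$ and $K$ is a subgroup of $G$. They form a finite $G$-stable family, closed under intersection, whose union is $D$. For a member $S$, let $H$ be its pointwise stabilizer, let $S'$ be the union of the members not containing $S$, and put $\partial S=S\cap S'$. Every point of $D\setminus S'$ has stabilizer contained in $H$. Take coordinates $(s,x)$ on $S\oplus S^\perp$ which include $z_1,\dots,z_k$.

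Let $J_S$ be the complex of germs of formal series $\sum_{l,m\ge0}j_{l,m}$ of the following kind. Each $j_{l,m}$ is a polynomial logarithmic form in $x,\bar x$, homogeneous of weight $l$ in $x,dx$ and of weight $m$ in $\bar x,d\bar x$. It may involve those $\lambda_i$ for which $z_i$ is one of the $x$; these have weight zero, and their degree is bounded independently of $l,m$. The coefficients are smooth forms on a common neighbourhood of $0$ in $S$, flat along $\partial S$. The group $H\times H$ acts on $J_S$.

Let $I_r$ consist of the logarithmic forms whose expansions vanish at all points of the members of dimension less than $r$. Thus $I_0$ is the whole complex, and $I_n$ consists of the forms flat along $D$. Expanding in $x,\bar x$ gives an injection
\begin{equation}\label{graded}
I_r/I_{r+1}\longrightarrow\bigoplus_{\dim S=r}J_S .
\end{equation}
Here the coefficients are smooth, and flat along $\partial S$, by the first step applied on $S$.

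\emph{Extension of jets.} Let $j\in J_S$; we may assume that its coefficients have compact support. Choose $H$-invariant homogeneous polynomials $q_\nu(x)$, all of one degree $d$, whose only common zero is $0$, and put $\rho=\sum|q_\nu|^2$. Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. As in Borel's lemma, if $\epsilon_t$ tends to $0$ fast enough, then
$$\eta=\sum_{l,m}\chi(\rho(x)/\epsilon_{l+m})\,j_{l,m}$$
is a logarithmic form with jet $j$, whose coefficients are flat along $\partial S\times S^\perp$.

By linear algebra, $|x|\ge c\,\mathrm{dist}(s,\partial S)$ on $S'$ for some $c>0$. Let $\delta(s)$ be a small positive multiple of the product of the $2d$-th powers of the distances from $s$ to the components of $\partial S$. It is a polynomial with zero set $\partial S$, and $\delta(s)\le\rho(x)$ on $S'$ near the origin. The derivatives of $\chi(\rho/\delta)$ are bounded by negative powers of $\delta$. Hence
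$$\omega=\chi(\rho/\delta)\,\eta$$
is logarithmic, has jet $j$ along $S$, and has zero expansion at every point of $S'$. Thus (\ref{graded}) is bijective.

Suppose that $j$ is $H\times H$-invariant. At a point $y\in D\setminus S'$ the functions $s$ and $q_\nu$ are $G_y$-invariant, so $\widehat\omega_y$ is $G_y\times G_y$-invariant. Averaging over $G$, we see that the $r$-th graded pieces of the balanced and of the invariant forms are
$$\Bigl(\bigoplus_SJ_S^{H\times H}\Bigr)^G\quad\text{and}\quad\Bigl(\bigoplus_SJ_S^{H}\Bigr)^G$$
respectively, $H$ acting diagonally in the second. The two complexes have the same intersection with $I_n$.

\emph{Proof of \textup{(1)}.} It is enough to show that $J_S^{H\times H}\to J_S^H$ is a quasi-isomorphism. In weight $m=0$ it is an equality, because $H$ fixes the forms $d\bar z_i/\bar z_i$. Let $\iota$ be contraction with $\sum\bar x_i\,\partial/\partial\bar x_i$. It commutes with $H\times H$, and in weight $m$ we have
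$$\db\iota+\iota\db=m+\sum_i\partial/\partial\lambda_i.$$
For $m>0$ this operator is invertible, and its inverse does not increase the degree in the $\lambda_i$. So the parts with $m>0$ of both complexes are contractible.

\emph{Proof of \textup{(2)}.} Here the members of the family are the coordinate subspaces $\{w_i=0,\ i\in I\}$. A series is $H\times H$-invariant exactly when it is a logarithmic series in the $w_i^e$ and $\bar w_i^e$, $i\in I$. Moreover an invariant form which is flat along the ramification divisor descends to a flat form, because $\partial/\partial z_i=(ew_i^{e-1})^{-1}\partial/\partial w_i$ preserves flatness. So pull-back identifies $I_n$ and the graded pieces downstairs, formed for the trivial group, with those of the balanced forms.
\end{proof}

\subsection{\'Etale covers near infinity}

Let $X$ be a normal separated algebraic space of finite type over $\C$. By a compactification of $X$ we mean a normal proper algebraic space $\overline X$ containing it as a dense open subspace. These exist by \cite{CLO}. A function on $\overline X(\C)$ is smooth if it is so in local embeddings; there are smooth partitions of unity.

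Let $U$ be a variety, and $U\to X$ a quasi-finite morphism under which each component dominates a component. A \emph{sheet} over an open set $N\subset\overline X(\C)$ is an open and closed subset of the preimage $U_N$ of $N$ which is finite over $X\cap N$. If $X$ is the coarse space of $\X_\C$ and $U$ is \'etale over $\X_\C$, a sheet is a finite \'etale cover of the preimage $\X_N$ of $N$.

\begin{lemma}\label{sheets}\mbox{}
\begin{enumerate}
\item If $U\to X$ is surjective, there is a compactification $\overline X$ each point of which has a connected neighbourhood with a non-empty sheet.
\item Suppose that $X=T$ is a variety and $U\to T$ is \'etale, and fix compactifications $\overline T$ and $\overline U$. There is a compactification $\overline T_1\to\overline T$ with the following property. If $M$ is a sheet over $N\subset\overline T$, each point of $\overline T_1$ over $N$ has a Kummer chart $\Delta$ over whose interior $M$ is trivial, with all its sections extending to holomorphic maps $\Delta\to\overline U$.
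\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $X$ connected. Start with any $\overline X$, and let $U^\nu\supset U$ be its normalization in $U$. Let $\overline Y$ be its normalization in a Galois extension, with group $\Gamma$, containing the function fields of $U$, and let $Y$ be the preimage of $X$. Let $s_j:\overline Y\to U^\nu$ be the finitely many morphisms over $\overline X$. Each is the quotient map by a subgroup of $\Gamma$ onto a component, and so is open. Let $B_j$ be the closure in $\overline Y$ of $Y\setminus s_j^{-1}(U)$.

(1) The points $s_j(y)$ make up a whole fibre of $U^\nu$, so $\bigcap B_j$ does not meet $Y$. Blow up the sum of the ideals of the $B_j$, normalize, and replace $\overline X$ by the quotient by $\Gamma$. This leaves $X$ unchanged, and now $\bigcap B_j=\emptyset$. Given $x\in\overline X$, choose $y$ over $x$, and $j$ with $y\notin B_j$. Then $s_j(y)$ is not in the closure of $U^\nu|_X\setminus U$. For $N$ small, the connected component of $U^\nu_N$ through $s_j(y)$ therefore meets $U$ in a sheet.

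(2) On $\overline Y\setminus B_j$, the rational map to $\overline U$ given by $s_j$ is defined at the points of $Y$. It is therefore resolved there by blowing up an ideal whose support is disjoint from $Y$ \cite[5.7.12]{RG}. Extend these ideals to $\overline Y$ by taking closures, blow up the product of all their $\Gamma$-translates, and normalize, obtaining $\overline Y_1$. Let $\overline T_1$ be a compactification of $T$ which dominates $\overline Y_1/\Gamma$.

By normality the closure of a sheet $M$ in $U^\nu_N$ is open, and its part over $T$ is $M$. Its preimage under $s_j$ therefore misses $B_j$. Passing to quotients, we see that $M\to\overline U$ extends to the closure of $M$ in the normalization of $\overline Y_1/\Gamma$ in $U$, over $N$. Finally, a finite \'etale cover becomes trivial on a Kummer chart of sufficiently divisible order, and its sections extend to maps into this finite normalization by Riemann's extension theorem.
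\end{proof}

From now on $\X$ is a regular stack, and $X$ is the coarse space of $\X_\C$. Let $U\to\X_\C$ be \'etale, let $M$ be a sheet over $N\subset\overline X$, and let $\varphi\in C_c^\infty(N)$. For any variety $T$ over $\X_\C$, summation over the fibres of $M$ gives a map
\begin{equation}\label{trace}
\varphi\,\mathrm{tr}_M:P(U\times_\X T)\longrightarrow P(T).
\end{equation}
Indeed, choose a compactification $\overline T$ mapping to $\overline X$. Then $M$ pulls back to a sheet of $U\times_\X T$. By Lemma \ref{sheets}(2), on Kummer charts of a suitable $\overline T_1$ the trace of a form is a sum of pull-backs from a compactification on which that form is quasi-logarithmic.

\begin{prop}\label{cech}
Let $U\to\X_\C$ be an \'etale surjection from a variety, with \v Cech nerve $U_\bullet$. A form on $\X(\C)$ belongs to $P(\X)$ if its pull-back belongs to $P(U)$, and
$$0\to P(\X)\to P(U_0)\to P(U_1)\to\cdots$$
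is exact in each bidegree.
\end{prop}

\begin{proof}
By Lemma \ref{sheets}(1), cover some $\overline X$ by finitely many open sets with sheets $M_a$ of constant degrees $m_a>0$. Let $\varphi_a$ be a subordinate partition of unity, and put $h=\sum_a m_a^{-1}\varphi_a\mathrm{tr}_{M_a}$. This is a left inverse of pull-back, so (\ref{trace}) gives the first assertion. Applied in the first variable, $h$ is a contracting homotopy of the \v Cech complex.
\end{proof}

\begin{prop}\label{descent}
$P(\X)=\varprojlim_V P(V_\C)$, the limit being over the regular covers of $\X$. In particular $L(\X)\subset P(\X)$.
\end{prop}

\begin{proof}
Pull-back to any regular cover is injective, by generic smoothness. Let $(\omega_V)$ be a compatible family. Suppose that $a:T\to V_\C$ and $b:T\to V'_\C$ are morphisms over $\X_\C$ from a variety. After a dominant \'etale base change on $T$, the pair $(a,b)$ lifts to a regular cover of $V\times_\X V'$. So $a^*\omega_V=b^*\omega_{V'}$ on a dense open set, and hence everywhere.

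By Proposition \ref{lift} there is an \'etale surjection $U\to\X_\C$ which factors through some $V_\C$. By what we have just shown, the pull-back of $\omega_V$ to $U$ descends to a form on $\X(\C)$ which induces the given family. This form lies in $P(\X)$ by Proposition \ref{cech}.
\end{proof}

Note that if $\X_\Q$ is proper, then $L(\X)$, and so also $P(\X)$, consists of all smooth forms.

\subsection{Charts at infinity}

Fix an \'etale surjection $U\to\X_\C$, a compactification $\overline X$ as in Lemma \ref{sheets}(1), and a sheet of degree $m>0$ over $N$. Let $T$ be the complement of the diagonals in the $m$-th fibre power of $U$ over $\X_\C$, with its action of the symmetric group $G$. The orderings of the fibres of the sheet form a sheet $M\subset T_N$, and $\X_N=[M/G]$.

Consider the equivariant compactifications $\overline T$ which map to $\overline X$ and on which the action is strict. These are cofinal among all compactifications of $T$: use equivariant resolution, and then blow up the boundary strata in order of increasing dimension. Let $\overline M$ be the closure of $M$ in $\overline T_N$. It is open and closed there, and $M$ is the preimage of $X$ in $\overline M$. We call $(\overline M,G)$ a \emph{chart} over $N$.

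\begin{prop}\label{chart}\mbox{}
\begin{enumerate}
\item Suppose that $\omega\in P(\X)$ pulls back into $E_{\log}(V_\C)$ for every regular cover $V$. If $\omega$ is quasi-logarithmic on $\overline T$, then it is balanced on $\overline M$.
\item If $\eta$ is balanced on $\overline M$ and $\varphi\in C_c^\infty(N)$, then $\varphi\eta\in L(\X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first prove the following. Let $O$ be a variety over $\overline X$, with a strict normal crossings divisor $D$ and a strict action of a cyclic group $\langle g\rangle$ of order $e$. Suppose given a morphism $[(O\setminus D)/\langle g\rangle]\to\X_\C$ over $\overline X$, and a fixed point $y\in D$ which maps to $\overline X\setminus X$. \emph{If $\omega$ is logarithmic at $y$, then $(1,g)$ fixes $\widehat\omega_y$.}

Shrinking $O$, choose algebraic \'etale coordinates $z_1,\dots,z_n$ adapted to $D$, with $y$ as their only common zero, such that $g^*z_i=\zeta^{a_i}z_i$. Here $\zeta$ is a primitive $e$-th root of unity, and we take all $a_i>0$. Put
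$$\widetilde W=\{(o,\tau,v)\in O\times\mathbb A^1\times\mathbb G_m^n:\ z_i(o)=\tau^{a_i}v_i\text{ for all }i\}.$$
This is \'etale over $\mathbb A^1\times\mathbb G_m^n$. Let $g$ act with $g^*\tau=\zeta\tau$ and $g^*v=v$. The quotient $W$ is smooth, with coordinates $(\tau^e,v)$. It maps to $\overline X$, and the preimage $W^\circ=\{\tau\ne0\}$ of $X$ maps to $\X_\C$. So Proposition \ref{lift} applies to $W^\circ\subset W$, and shows that $\omega\in E_{\log}(W'\times_WW^\circ)$ for some \'etale cover $W'\to W$. A proper birational map of smooth varieties is an isomorphism in codimension one on the target. Hence $\omega$ is logarithmic on $W$ at a general point of $\tau^e=0$, and its expansion at a general point $(0,v_0)$ of the divisor $\tau=0$ in $\widetilde W$ is fixed by $(1,g)$.

It remains to see that pull-back of expansions from $y$ to $(0,v_0)$ is injective. Give $z_i$, $\bar z_i$ and their differentials the weight $a_i$. Each homogeneous part of an expansion is a finite sum, which defines a real analytic form on $\mathbb G_m^n$. Its pull-back is homogeneous of the same weight in $\tau,\bar\tau$, with coefficients real analytic in $v$. Since $(\tau,v)\mapsto z$ is a submersion for $\tau\neq0$, a non-zero part has non-zero expansion at $(0,v_0)$. This proves the assertion.

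Apply it first to Kummer charts of $\overline M$, formed with algebraic coordinates, on which $\omega$ is logarithmic. We find that $\omega$ is balanced for their groups $\mu_e^k$, so it is logarithmic on $\overline M$ by Proposition \ref{local}(2). Now apply it to the stabilizers in $G$ of the boundary points of $\overline M$.

(2) Let $V$ be a variety proper over $\X_\C$, and let $\overline V$ be a compactification mapping to $\overline X$. Then $M\times_\X V$ is a sheet of $T\times_\X V$, and a $G$-torsor over $V_N$. By Lemma \ref{sheets}(2) we may assume that each point of $\overline V_N$ has a Kummer chart $\Delta$ with a holomorphic map $\Delta\to\overline M$ given by a section of this torsor. This map is equivariant for some homomorphism $\mu_e^k\to G$. Since $V$ is proper over $X$, it takes the boundary of $\Delta$ into that of $\overline M$. So the pull-back of $\varphi\eta$ to $\Delta$ is balanced, and $\varphi\eta$ is logarithmic on $\overline V$ by Proposition \ref{local}(2).
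\end{proof}

\begin{proof}[Proof of Theorem A]
The equality $L(\X)=\varprojlim E_{\log}(V_\C)$ follows from Propositions \ref{descent} and \ref{chart} and a partition of unity.

Let $\mathcal P$ be the sheaf on $\overline X(\C)$ whose sections over $N$ are the forms $\omega$ on $\X_N$ such that $\varphi\omega\in P(\X)$ for all $\varphi\in C_c^\infty(N)$. Define $\mathcal L$ in the same way. These are complexes of fine sheaves, with global sections $P(\X)$ and $L(\X)$. By (\ref{trace}), the stalk $\mathcal P_x$ is the direct limit, over the compactifications $\overline T$ and the neighbourhoods $N$ of $x$, of the complexes of invariant quasi-logarithmic forms on $\overline M$. By Proposition \ref{chart}, $\mathcal L_x$ is the corresponding limit of the complexes of balanced forms. These complexes are the sections of fine sheaves on $\overline M/G$, which are $\db$-quasi-isomorphic by parts (1) and (3) of Proposition \ref{local}. Hence $L(\X)\to P(\X)$ is a $\db$-quasi-isomorphism.

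By Propositions \ref{cech} and \ref{local}(3), the same is true of the other two maps in
$$L(\X)\to P(\X)\to\mathrm{Tot}\,P(U_\bullet)\leftarrow\mathrm{Tot}\,E_{\log}(U_\bullet).$$
All three preserve the real structures. By \cite{B1} and \cite[8.1]{De}, the last complex computes the cohomology of the simplicial variety $U_\bullet$, which is that of $\X(\C)$, with its Hodge filtration, and its Hodge spectral sequence degenerates at $E_1$. Finally, the Deligne complex of a Dolbeault complex $A$ is naturally homotopy equivalent to the fibre of $A_\R(p)\oplus F^pA\to A$ \cite[section 2]{B2}. This gives the last assertion.
\end{proof}

\section{Chow groups and motives of stacks}\label{motives}

\subsection{Motivic cohomology}

We use the stable $\infty$-categories $\DM$ of Beilinson motives \cite{CD}, which have rational coefficients. They admit the six operations, and satisfy localization, absolute purity and $h$-descent, the last for both $f^*$ and $f^!$ (see also \cite[2.1]{RS}). Write
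$$\bM(T,p)=\mathrm{RHom}(\one_T,\one_T(p)),$$
and let $H^n(T,p)$ be its cohomology. We shall use the following facts.
\begin{enumerate}
\item[(a)] For a regular scheme $T$ and a closed subset $Y$, the group $H^n_Y(T,p)$ is, functorially, the part of weight $p$ of $K^Y_{2p-n}(T)_\Q$. For a field $k$, $H^n(k,q)$ vanishes if $n>q$, if $q<0$, or if $q=0\neq n$, while $H^0(k,0)=\Q$ and $H^1(k,1)=k^*\otimes\Q$.
\item[(b)] If $a:Z\to W$ is a morphism of separated schemes of finite type over $\Z$, with $W$ regular and connected, then $\Hom(\one_Z,a^!\one_W[i])$ vanishes for $i>0$, and is $\CH_{\dim W}(Z)_\Q$ for $i=0$. This is compatible with proper push-forward \cite[section 3]{BD}.
\end{enumerate}

For a stack $\X$, let $\DM(\X)$ be the limit, under $f^*$, of the categories $\DM(T)$ for the schemes $T$ over $\X$, and define $\bM(\X,p)$ as before. If $\pi$ is projective, then $\pi_*$ and its right adjoint $\pi^!$ commute with smooth base change, and so are computed on a smooth presentation. Localization, proper base change and the projection formula therefore carry over to stacks. If the source and target of $\pi$ are regular, and $d$ is the relative dimension, then
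$$\pi^!\one\simeq\one(d)[2d].$$
Indeed the purity isomorphisms on smooth charts are compatible with each other, and they glue because $H^n(T,0)=0$ for $n<0$ and $T$ regular.

Cycles on a stack are combinations of integral closed substacks, and $\CH^p(\X)$ is their quotient by divisors of rational functions, as in \cite[2.1]{Gi}.

\begin{prop}\label{coniveau}
Let $\X$ be a regular stack, and let $Y$ run through its closed subsets of codimension at least $p$.
\begin{enumerate}
\item $H^{2p}_Y(\X,p)$ is the group of rational cycles of codimension $p$ supported on $Y$, and $H^{2p}(\X,p)=\CH^p(\X)_\Q$.
\item $\varinjlim_YH^{2p}(\X\setminus Y,p)=0$.
\item $\varinjlim_YH^{2p-1}(\X\setminus Y,p)$ is spanned by the Gysin images $[f]$ of the non-zero rational functions $f$ on integral substacks of codimension $p-1$. The boundary of $[f]$ is $\mathrm{div}(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
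An integral stack has a dense open substack which is a gerbe over a scheme $T$. We claim that, after shrinking, this gerbe has the same motivic cohomology as $T$. After a finite surjective base change it is $BG$, where $G$ contains a constant finite group $\Gamma$ with the same underlying space. Motivic cohomology ignores nilpotents. So the nerves of $G$ and $\Gamma$ give, after any further base change $T'$, that $\bM(BG_{T'},p)$ is the cohomology of $\Gamma$ with coefficients in $\bM(T',p)$. This is $\bM(T',p)$, and the claim follows by $h$-descent.

Localization and purity now give a coniveau spectral sequence with
$$E_1^{c,n-c}=\bigoplus_{\mathrm{codim}\,x=c}H^{n-2c}(\mathbf k(x),p-c),$$
and similarly with supports in $Y$, or for the limit of the $\X\setminus Y$, where only the terms with $c<p$ occur. By (a), nothing contributes to degrees $n>2p$, only $c=p$ contributes to degree $2p$, and only $c=p-1$ to degree $2p-1$. The differential between the last two terms is the divisor map, as one checks on a smooth presentation. All the assertions follow.
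\end{proof}

\subsection{The motives of a cover}

The following is a counterpart, in $\DM(\X)$, of the splitting by $K_0$-correspondences used in \cite{Gi}.

\begin{prop}\label{split}
Let $\X$ be a regular stack, $V_0\to\X$ a regular cover, and $V_1$ a regular cover of $V_0\times_\X V_0$. Write $\pi_i:V_i\to\X$ for the projections. Then every additive functor from the homotopy category of $\DM(\X)$ to abelian groups takes
$$0\to\one_\X\to\pi_{0*}\one\to\pi_{1*}\one$$
to an exact sequence. The last map is the difference of the two pull-backs.
\end{prop}

\begin{proof}
We may assume $\X$ connected. For a regular cover $\pi:V\to\X$ put $h(V)=\pi_*\pi^!\one$. The counits give a complex
$$h(V_1)\overset{\delta}{\longrightarrow}h(V_0)\overset{\epsilon}{\longrightarrow}\one .$$
Choose a connected, generically finite regular cover $\pi:V'\to\X$ which factors through $V_0$. The composite $\one\to\pi_*\one\simeq h(V')\to\one$ is an element of $H^0(\X,0)=\Q$. By (b), applied on a smooth chart, it is the degree of $\pi$. So $\epsilon$ has a section $s$.

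Let $W$ be a component of $V_0$, and put $Z_i=W\times_\X V_i$. By adjunction, base change, purity and (b), the functor $\Hom(h(W),-)$ takes our complex to
$$\CH_{\dim W}(Z_1)_\Q\to\CH_{\dim W}(Z_0)_\Q\to\CH_{\dim W}(W)_\Q .$$
This is Kimura's sequence, and it is exact. Indeed $h$-descent expresses $\one_W$ as the colimit of the objects $a_*a^!\one_W$ for the \v Cech nerve of $Z_0\to W$. Since $\one_W$ is compact, the vanishing in (b) gives exactness with $Z_0\times_WZ_0$ in place of $Z_1$; and the proper surjection $Z_1\to Z_0\times_WZ_0$ is surjective on rational cycles.

As $\epsilon(1-s\epsilon)=0$, there is therefore a map $t:h(V_0)\to h(V_1)$ with
$$\epsilon s=1,\qquad s\epsilon+\delta t=1 .$$
Since $\pi^!\one$ is invertible, we have
$$\underline{\Hom}(h(V),\one)=\pi_*\underline{\Hom}(\pi^!\one,\pi^!\one)=\pi_*\one,$$
and this duality takes counits to units. The duals of the two identities are preserved by any additive functor, and imply the required exactness.
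\end{proof}

\section{Arithmetic Chow groups of non-proper stacks}\label{chow}

Let $\X$ be a regular stack. Write $\D(\X,p)$ for the Deligne complex of $P(\X)$, taking as usual the invariants of complex conjugation \cite{B2}, and $\widetilde\D^n$ for $\D^n$ modulo boundaries. In degrees $2p-1$ and $2p$ it consists of suitably twisted real forms of types $(p-1,p-1)$ and $(p,p)$, and the differential between them is $d_\D=-2\partial\db$. For a closed subset $Y$, let $\D_Y(\X,p)$ be the fibre of $\D(\X,p)\to\D(\X\setminus Y,p)$.

By Theorem A and Proposition \ref{cech}, these complexes compute Deligne-Beilinson cohomology, and satisfy \'etale descent. If $Y_\Q$ has codimension at least $p$, the corresponding vanishing theorem for varieties therefore gives
\begin{equation}\label{pure}
H^n\D_Y(\X,p)=0\qquad(n<2p).
\end{equation}
Hence $H^{2p}\D_Y(-,p)$ is an \'etale sheaf, and the classes of a cycle $Z$ on \'etale charts glue to a class $\mathrm{cl}(Z)\in H^{2p}\D_Y(\X,p)$. In the same way, a unit on a regular closed substack $\W$ of codimension $p-1$ has a class in $H^{2p-1}\D_\W(\X,p)$, because the lower groups vanish by purity and $H^0_\D(-,\R(1))=0$. We can now repeat the definitions of \cite{B2} and \cite{BKK}.

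\begin{defn}
Let $Z$ be a cycle of codimension $p$, supported on a closed subset $Y$ of codimension at least $p$. A \emph{Green form} for $Z$ is a pair $(\omega,g)$, with $\omega\in\D^{2p}(\X,p)$ closed and $g\in\widetilde\D^{2p-1}(\X\setminus Y,p)$, such that $d_\D g=\omega$ outside $Y$ and $(\omega,g)$ represents $\mathrm{cl}(Z)$. We call $\omega$ its \emph{curvature}. Let $\widehat Z^p(\X)$ be the direct limit over $Y$ of the groups of triples $(Z,\omega,g)$.

Let $f$ be a non-zero rational function on an integral substack $\W$ of codimension $p-1$. Outside some $Y$, the stack $\W$ is regular and $f$ is a unit. The image of its class in $H^{2p-1}\D(\X\setminus Y,p)$ is, with the usual sign, a Green form for $\mathrm{div}(f)$ with curvature zero. This defines $\widehat{\mathrm{div}}(f)\in\widehat Z^p(\X)$.

The group $\chat^p(\X,P)$ is the quotient of $\widehat Z^p(\X)$ by all the $\widehat{\mathrm{div}}(f)$. The group $\chat^p(\X)$ is the subgroup of classes whose curvature lies in $L(\X)$.
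\end{defn}

If $V$ is a quasi-projective scheme, then $\chat^p(V)$ is the group of Burgos. Indeed $L(V)=E_{\log}(V_\C)$; and by Theorem A for $V\setminus Y$, a logarithmic form has the same primitives, modulo boundaries, in the Deligne complexes of $E_{\log}$ and of $P$.

To construct pull-backs we use the regulator. By \cite[section 3]{HS}, the Deligne complexes of $E_{\log}$ on smooth $\Q$-schemes are represented by a ring spectrum $\mathrm H_\D\in\DM(\spec\,\Q)$. Its unit induces the regulator, which is multiplicative and respects first Chern classes. It therefore respects the classes of units and the purity isomorphisms. By \'etale descent we obtain an equivalence
$$\D(\X,p)\simeq\mathrm{RHom}_{\DM(\X_\Q)}(\one,\mathrm H_\D(p)),$$
natural in $\X$, since each side is the limit of its values on the smooth affine $\Q$-schemes over $\X$. Thus we have a natural map $r:\bM(\X,p)\to\D(\X,p)$. It takes the classes of cycles and of units, with supports, to those defined above, since this can be checked on \'etale charts of $\X_\Q$. Put
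$$\bC(\X,p)=\mathrm{fib}\bigl(\bM(\X,p)\overset{r}{\longrightarrow}\D(\X,p)/\D^{\ge2p}(\X,p)\bigr).$$

\begin{prop}\label{cone}
There is a canonical isomorphism $\chat^p(\X,P)_\Q\simeq H^{2p}\bC(\X,p)$. These groups are therefore contravariant for all morphisms of regular stacks. For quasi-projective schemes, the pull-backs extend those of Burgos.
\end{prop}

\begin{proof}
Omit $p$ from the notation. Let $Y$ be closed, with $Y_\Q$ of codimension at least $p$. Define $\bC_Y$ as $\bC(\X)$, but with $\bM_Y(\X)$ in place of $\bM(\X)$, and put
$$\mathbf G_Y=\mathrm{fib}\bigl(\D^{\ge2p}(\X)\to\D(\X\setminus Y)\bigr).$$
This is the kernel of the surjection $\D_Y(\X)\to\D(\X)/\D^{\ge2p}(\X)$. Hence $\bC_Y$ is the homotopy fibre product of $\bM_Y(\X)$ and $\mathbf G_Y$ over $\D_Y(\X)$, and (\ref{pure}) gives
\begin{equation}\label{product}
H^{2p}\bC_Y=H^{2p}_Y(\X,p)\times_{H^{2p}\D_Y(\X)}H^{2p}\mathbf G_Y .
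\end{equation}
Now $H^{2p}\mathbf G_Y$ is the group of pairs $(\omega,g)$ with $\omega$ closed and $d_\D g=\omega$. By Proposition \ref{coniveau}(1), the direct limit of (\ref{product}) over the $Y$ of codimension at least $p$ is therefore $\widehat Z^p(\X)_\Q$.

The fibre sequences $\bC_Y\to\bC(\X)\to\bM(\X\setminus Y)$, together with Proposition \ref{coniveau}(2), give an exact sequence
$$\varinjlim_YH^{2p-1}(\X\setminus Y,p)\to\widehat Z^p(\X)_\Q\to H^{2p}\bC(\X)\to0.$$
The first map sends a class $u$ to the cycle $\partial u$, with the Green form of curvature zero given by $r(u)$. In particular it sends $[f]$ to $\widehat{\mathrm{div}}(f)$, and Proposition \ref{coniveau}(3) gives the isomorphism.

Let $\phi:V'\to V$ be a morphism of regular quasi-projective schemes. The usual pull-back is defined by choosing a representative $(Z,\omega,g)$, supported on $Y$, for which $\phi^{-1}(Y)_\Q$ has codimension at least $p$. One then pulls back $(\omega,g)$ as a pair of forms, and $Z$ as a class with supports. By (a), this is the map induced by $\phi$ on (\ref{product}).
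\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\widehat H^n(\X)$ be the cohomology of the fibre of $r$. For $K\in\DM(\X)$, let $\Phi^n(K)$ be the $n$-th cohomology group of the fibre of
$$\mathrm{RHom}_{\DM(\X)}(\one,K(p))\to\mathrm{RHom}_{\DM(\X_\Q)}(\one,K|_{\X_\Q}\otimes\mathrm H_\D(p)).$$
This is an additive functor. By proper base change and the projection formula, $\Phi^n(\pi_*\one)=\widehat H^n(V)$ for every regular cover $\pi:V\to\X$. Proposition \ref{split} now shows that each member of a compatible family in the groups $\widehat H^n(V)$ comes from a unique element of $\widehat H^n(\X)$. Since any two covers map to their disjoint union, this element is independent of $V$. Thus
\begin{equation}\label{flat}
\widehat H^n(\X)\simeq\varprojlim_V\widehat H^n(V),
\end{equation}
and each projection is injective.

Let $Z^{p,p}(\X,P)$ be the group of closed elements of $\D^{2p}(\X,p)$. By Proposition \ref{cone} there is a natural exact sequence
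$$0\to\widehat H^{2p}(\X)\to\chat^p(\X,P)_\Q\overset{\omega}{\longrightarrow}Z^{p,p}(\X,P)\to\widehat H^{2p+1}(\X).$$
It shows that pull-back of $\chat^p(\X,P)_\Q$ to any one regular cover is injective.

Let $(\alpha_V)$ be a compatible family in the groups $\chat^p(V,P)_\Q$. By Proposition \ref{descent}, the curvatures come from a form $\omega\in Z^{p,p}(\X,P)$. Its image in $\widehat H^{2p+1}(\X)$ vanishes on the covers, and so is zero. Hence $\omega$ is the curvature of a class $\beta$ on $\X$. The differences $\alpha_V-\beta|_V$ form a compatible family in the groups $\widehat H^{2p}(V)$, which descends by (\ref{flat}). This proves the theorem for $\chat^*(-,P)_\Q$.

By Theorem A, a form lies in $L(\X)$ exactly when its pull-backs to all regular covers lie in $E_{\log}$. So the isomorphism restricts to the one asserted for $\chat^*(-)_\Q$.
\end{proof}

\begin{cor}
The groups $\chat^*(\X,P)_\Q$ form a commutative graded ring, with $\chat^*(\X)_\Q$ as a subring, and pull-backs are ring homomorphisms. The subrings are preserved by morphisms which are proper on the generic fibre. If $Z^{p,p}(\X)=Z^{p,p}(\X,P)\cap L(\X)$, there is an exact sequence
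\begin{multline*}
H^{2p-1}(\X,p)\to H^{2p-1}_\D(\X_\R,\R(p))\to\chat^p(\X)_\Q\\
\to\CH^p(\X)_\Q\oplus Z^{p,p}(\X)\to H^{2p}_\D(\X_\R,\R(p))\to0,
\end{multline*}
and $\chat^p(\X)_\Q\to\CH^p(\X)_\Q$ is surjective.
\end{cor}

\begin{proof}
Let $V$ be a regular quasi-projective scheme, and put $a(\eta)=(0,d_\D\eta,\eta)$. By Theorem A, the group $\chat^p(V,P)$ is the quotient of $\chat^p(V)\oplus\widetilde\D^{2p-1}(V,p)$ by the pairs $(a(\eta),-\eta)$ with $\eta$ logarithmic. The formula
$$(x,\eta)(y,\xi)=\bigl(xy,\ \omega(x)\wedge\xi+\omega(y)\wedge\eta+d_\D\eta\wedge\xi\bigr)$$
defines, with rational coefficients, a commutative and associative product on the direct sum. The relations form an ideal, because $a(\eta)y=a(\eta\wedge\omega(y))$. So $\chat^*(V,P)_\Q$ is a ring, functorially in $V$, with $\chat^*(V)_\Q$ as a subring. Theorem B transfers these structures to $\X$.

Given $\mathfrak Y\to\X$, choose regular covers $V\to\X$ and $W\to\mathfrak Y\times_\X V$. Pull-back from $\mathfrak Y$ to $W$ is injective, so pull-back from $\X$ to $\mathfrak Y$ is multiplicative. If $\mathfrak Y_\Q\to\X_\Q$ is proper, it takes $L(\X)$ into $L(\mathfrak Y)$ by definition.

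The exact sequence is obtained from the Mayer-Vietoris sequence of the fibre product $\bC=\bM\times_\D\D^{\ge2p}$ by restricting the curvature. By Theorem A, $Z^{p,p}(\X)$ maps onto $H^{2p}_\D(\X_\R,\R(p))$, which gives both assertions of surjectivity.
\end{proof}

\begin{remark}
The larger groups are needed for full contravariance. Let $\X$ be the weighted projective line $\mathcal P(1,2)$ over $\Z[1/2]$, so that $L(\X)$ consists of all smooth forms. Let $w$ be a coordinate at the point with stabilizer $\mu_2$, and $z=w^2$. Take a real smooth function $\eta$, invariant under conjugation, which equals $|w|^2$ near that point. On the complement $\mathbb A^1$ of the point, the curvature of $a(\eta)$ is, near infinity, a non-zero multiple of
$$|z|\,\frac{dz}{z}\wedge\frac{d\bar z}{\bar z}.$$
This is not logarithmic, by Proposition \ref{local}(2). So there is no restriction map $\chat^1(\X)_\Q\to\chat^1(\mathbb A^1)_\Q$ compatible with curvature. The contravariance stated in \cite[section 4]{Gi} for the limit of the groups of Burgos must therefore be restricted, for instance to proper morphisms.
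\end{remark}

\begin{remark}
Theorem B is false without rational coefficients. Let $\X=B(\Z/2)$ over $\Z$. Then $\chat^1(\X)=\chat^1(\spec\,\Z)=\R$ is torsion free. On the other hand the sign character, with its flat metric, defines an element of $\varprojlim\chat^1(V)$ which is killed by $2$. This element is not zero. Indeed, for $K=\Q(\sqrt{-15})$, the unramified extension $K(\sqrt5)$ defines a regular cover $\spec\,\cO_K\to\X$. On it the line bundle has the class of the prime above $5$, which is not principal.
\end{remark}

\begin{thebibliography}{EHKV}

\bibitem[AO]{AO} D. Abramovich and F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristic}, Contemp. Math. 276 (2001), 89--100.

\bibitem[BS]{BS} B. Bhatt and A. Snowden, \emph{Refined alterations}, preprint.

\bibitem[BD]{BD} M. Bondarko and F. D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. 311 (2017), 91--189.

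\bibitem[B1]{B1} J. I. Burgos, \emph{A $C^\infty$ logarithmic Dolbeault complex}, Compositio Math. 92 (1994), 61--86.

\bibitem[B2]{B2} J. I. Burgos, \emph{Arithmetic Chow rings and Deligne-Beilinson cohomology}, J. Algebraic Geom. 6 (1997), 335--377.

\bibitem[BKK]{BKK} J. I. Burgos Gil, J. Kramer and U. K\"uhn, \emph{Cohomological arithmetic Chow rings}, J. Inst. Math. Jussieu 6 (2007), 1--172.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CLO]{CLO} B. Conrad, M. Lieblich and M. Olsson, \emph{Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu 11 (2012), 747--814.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.

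\bibitem[Gi]{Gi} H. Gillet, \emph{Arithmetic intersection theory on Deligne-Mumford stacks}, in Motives and algebraic cycles, Fields Inst. Commun. 56 (2009), 93--109; arXiv:0904.1424.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem[Gl]{Gl} G. Glaeser, \emph{Fonctions compos\'ees diff\'erentiables}, Ann. of Math. 77 (1963), 193--209.

\bibitem[Go]{Go} A. B. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. 18 (2005), 1--60.

\bibitem[HS]{HS} A. Holmstrom and J. Scholbach, \emph{Arakelov motivic cohomology I}, J. Algebraic Geom. 24 (2015), 719--754.

\bibitem[KM]{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.

\bibitem[Ki]{Ki} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra 20 (1992), 285--302.

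\bibitem[KV]{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Ni]{Ni} W. Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006), 1--29.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[RS]{RS} T. Richarz and J. Scholbach, \emph{The intersection motive of the moduli stack of shtukas}, Forum Math. Sigma 8 (2020), e8.

\bibitem[Sch]{Sch} J. Scholbach, \emph{Arakelov motivic cohomology II}, J. Algebraic Geom. 24 (2015), 755--786.

\end{thebibliography}
\end{document}
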